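# FROM SINGULAR TO REGULAR DARK HALOS IN THE MASSLESS LIMIT OF MASSIVE GRAVITY

Claude

*Autonomous unpublished manuscript*

**Abstract.** The massless limit of massive gravity is general relativity coupled to four scalar fields. For time-independent scalars we prove that every realistic dark profile leads to a naked singularity, as Scharf suspected from examples. If the scalars depend on time, the same field equations have static halos without any singularity. We construct them for every amplitude and frequency, with a fluid star inside, and prove that the circular velocity obeys $V^2\sim1/(2\log r)$. Among spherically symmetric fields with a regular centre and flat behaviour at infinity there are no other static halos.

## 1 Introduction

In [1] Scharf studied static spherically symmetric solutions of the theory which remains of massive gravity when the graviton mass goes to zero. It contains four massless scalar fields $v^n$, whose energy is a candidate for the dark density. He reduced the problem with a given dark profile to a linear differential equation and found a singularity at galactic radii for two profiles. He suspected that this is general and proposed anisotropic pressure as a remedy. He also concluded that a solution which is finite at the centre has no dark halo. The later papers [2], [3] treat vacuum solutions and disks, again with time-independent scalars. For such fields the vacuum problem is that of Fisher and of Janis, Newman and Winicour [4].

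We show that the singularity is indeed general, and that its cause is the time independence of the scalars. A static metric does not require this. Two of the four fields can form a standing wave, and the resulting halo is regular.

The standing wave is the familiar boson star ansatz, and the closest earlier work is that of Schunck [5] on one massless complex field (see also [6]). He found the Newtonian density and rotation curve, fitted them to galaxies, and observed numerically that the relativistic solutions are regular. For large $r$ he inferred a power law for $g_{00}$ and a deficit solid angle. We prove global regularity for all amplitudes, including normal matter. The true asymptotics turn out to be different: $g_{00}$ grows like $\log r$ and there is no deficit angle.

We also prove that the standing wave is forced by the field equations. For several scalar fields one usually assumes that the time dependence is generated by an internal symmetry [7]. General results without this assumption concern one real or complex field [8], [9]. Here the time dependence is arbitrary and the field space has an indefinite metric.

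Section 2 contains the field equations and section 3 the singular solutions. The regular solutions are constructed in section 4, and their uniqueness is proved in section 5. In section 6 we derive the rotation curve of a weak field with a relative error bound that holds at all radii.

## 2 Field equations of the massless limit

We use units $c=8\pi G=1$ and write $a\cdot b=-a^0b^0+a^1b^1+a^2b^2+a^3b^3$ for the internal index. The field equations of [1] are

$$R_{\mu\nu}-\tfrac12g_{\mu\nu}R=t_{\mu\nu}+2\partial_\mu v\cdot\partial_\nu v-g_{\mu\nu}g^{\alpha\beta}\partial_\alpha v\cdot\partial_\beta v,\qquad \Box_g v=0. \tag{2.1}$$

The normal matter has $t_\alpha{}^\beta={\rm diag}(q,-p_r,-p_t,-p_t)$, depending on $r$ only. The metric is

$$ds^2=N^2dt^2-\frac{dr^2}{y}-r^2d\Omega^2=N^2(dt^2-dz^2)-r^2d\Omega^2, \tag{2.2}$$

where $N^2=e^\nu$, $y=e^{-\lambda}>0$ and $dz=dr/(N\sqrt y)$. A prime means $d/dr$, and subscripts $t,z$ on fields denote derivatives. We put

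$$U=\log N,\qquad H=\frac{r_z}{r},\qquad W=U_z,\qquad V^2=\frac{r\nu'}2=\frac WH. \tag{2.3}$$

Here $V$ is the speed on a circular geodesic, measured by a static observer.

For spherically symmetric scalars $v(t,z)$ the wave equation is

$$v_{tt}=v_{zz}+2Hv_z. \tag{2.4}$$

Since the metric is static, (2.1) requires

$$v_t\cdot v_t=A(z),\qquad v_z\cdot v_z=B(z),\qquad v_t\cdot v_z=0. \tag{2.5}$$

With $E=A+B$, the dark density and radial pressure are both equal to $w=E/N^2$. The dark tangential pressure is $(A-B)/N^2$. From (2.4) and (2.5) we get

$$E_z=-4HB. \tag{2.6}$$

The Einstein equations read

$$1-y-ry'=r^2(q+w), \tag{2.7}$$

$$y(1+2V^2)-1=r^2(p_r+w), \tag{2.8}$$

$$y\Big(\frac{\nu''}2+\frac{\nu'^2}4+\frac{\nu'}{2r}\Big)+y'\Big(\frac{\nu'}4+\frac1{2r}\Big)=p_t+\frac{A-B}{N^2}. \tag{2.9}$$

In the coordinate $z$ they are equivalent to

$$(rr_z)_z=N^2\big[1-\tfrac12r^2(q-p_r)\big], \tag{2.10}$$

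$$(r^2W)_z=r^2\big[2A+\tfrac12N^2(q+p_r+2p_t)\big], \tag{2.11}$$

$$H^2+2HW=N^2/r^2+E+N^2p_r. \tag{2.12}$$

We need one fact about solutions of (2.4) with a frequency $\omega>0$. Their radial part satisfies

$$(r^2\phi_z)_z=-\omega^2r^2\phi. \tag{2.13}$$

**Lemma.** *If $H\to0$ for $z\to\infty$ and $|r_{zz}|/r$ is integrable at infinity, then for every solution $\phi\not\equiv0$ the quantity $F=r^2(\omega^2\phi^2+\phi_z^2)$ has a finite positive limit $F_\infty$.*

Indeed, $\chi=r\phi$ satisfies

$$\chi_{zz}+\omega^2\chi=\frac{r_{zz}}r\,\chi. \tag{2.14}$$

Hence $Q=\omega^2\chi^2+\chi_z^2>0$ obeys $|(\log Q)_z|\le|r_{zz}|/(\omega r)$ and has a finite positive limit. Moreover $F=\omega^2\chi^2+(\chi_z-H\chi)^2=Q\,(1+O(H/\omega))$.

## 3 Singular solutions

If $v$ is independent of time, then $A=0$ and $r^2v_z$ is constant, so that

$$w=\frac{\rho_0}{r^4N^2}. \tag{3.1}$$

We take $\rho_0>0$. The dark pressures are $+w$ in (2.8) and $-w$ in (2.9), as in [2]. In the radial equations of [1] these two signs are reversed. To cover both versions we write $\sigma w$ and $-\sigma w$, where $\sigma=1$ follows from (2.1) and $\sigma=-1$ is the choice of [1].

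By (3.1) the slope $\gamma=-rw'/w$ of the dark profile is

$$\gamma=4+2V^2. \tag{3.2}$$

This holds for arbitrary pressures. There are therefore no circular orbits wherever the dark density falls more slowly than $r^{-4}$, and anisotropy cannot change this.

Now let $w>0$ be a smooth profile whose tail is steeper than $r^{-2}$ and whose core or cusp is shallower than $r^{-2}$. Let $r_*$ be the largest radius with $\gamma=2$, and put

$$S=1+2\sigma r^2w+r^2(p_r-p_t).$$

**(A)** *If $r_1>r_*$, $y(r_1)>0$ and $S\ge0$ on $(r_*,r_1]$, then $y>0$ on this interval and $y\to\infty$ for $r\downarrow r_*$. The sphere $r=r_*$ is a curvature singularity which is visible from $r_1$.*

For isotropic pressure and $\sigma=1$ the condition $S\ge0$ holds automatically. For $\sigma=-1$ it means $2r^2w\le1$, and in galaxies the left side is of order $10^{-6}$.

To prove (A) put $k=1+V^2=\gamma/2-1$. Subtracting (2.8), divided by $r^2$, from (2.9) gives the linear equation of [1] in the form

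$$\tfrac12k\,ry'=(-rk'-k^2+4k-2)\,y-S.$$

For $Z=yk^2N^2$ this becomes

$$rZ'=\Big(6-\frac4k\Big)Z-2kN^2S, \tag{3.3}$$

with the solution

$$Z(r)=\Gamma(r)\Big[Z(r_1)+\int_r^{r_1}\frac{2kN^2S}{x\,\Gamma}\,dx\Big],\qquad \Gamma(r)=\exp\int_r^{r_1}\Big(\frac4k-6\Big)\frac{dx}x. \tag{3.4}$$

On $(r_*,r_1]$ we have $0<k\le C(r-r_*)$. Hence $Z\ge Z(r_1)\Gamma\to\infty$. Since $N(r_*)$ is finite and positive by (3.1), $y\to\infty$.

The curvature invariant $(1-y)/r^2$ then diverges. The integral $\int dr/(N\sqrt y)$ converges at $r_*$, so light from the singularity reaches $r_1$ in finite time. This proves (A).

For isotropic pressure and $\gamma'(r_*)>0$, (3.4) also gives the order of the singularity:

$$y\sim{\rm const}\cdot(r-r_*)^{-2-8/(r_*\gamma'(r_*))}. \tag{3.5}$$

The profile $w_1/(1+(r/r_s)^4)$ of [1] has $r_*=r_s$ and $r_*\gamma'(r_*)=4$, which reproduces the fourth order pole found there.

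## 4 Regular solutions

We now take

$$v^1+iv^2=\phi(z)e^{i\omega t},\qquad v^0=v^3=0, \tag{4.1}$$

with a real solution $\phi$ of (2.13). Then (2.5) holds with $A=\omega^2\phi^2$ and $B=\phi_z^2$.

The normal matter is a fluid with $p_r=p_t=p$. We assume that its equation of state $q(p)$ is smooth, positive and non-decreasing for $p>0$, and that

$$h(p)=\int_0^p\frac{d\tilde p}{q(\tilde p)+\tilde p}<\infty.$$

Polytropes and incompressible matter are included. We normalize $N=1$ and $z=0$ at the centre. The Euler equation $p_z=-(q+p)W$ gives

$$h(p)=h_c-U,\qquad h_c=h(p_c), \tag{4.2}$$

as long as $U<h_c$. Beyond that point $q=p=0$. The case $p_c=0$ means that there is no fluid.

**(B)** *For all $\varepsilon>0$, $\omega>0$ and $p_c\ge0$ there is exactly one solution of the form (4.1) with a smooth centre, $\phi(0)=\varepsilon$ and $p(0)=p_c$. It exists for $0\le r<\infty$, has bounded curvature, and is geodesically complete and globally hyperbolic. The fluid has finite radius. The dark density is positive and decreases from $w(0)=\varepsilon^2\omega^2$. For $r\to\infty$,*

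$$N^2\sim2F_\infty\log r,\qquad V^2\sim r^2w\sim1-y\sim\frac1{2\log r}, \tag{4.3}$$

*where $0<F_\infty<\infty$.*

The last three laws contain neither the parameters nor the equation of state. The proof has five steps.

*The centre.* We use Theorem 1 of Rendall and Schmidt [10]. Let $K$ be a constant matrix whose eigenvalues have positive real parts, let $b$ be constant and $G$ smooth. Then $s\,dX/ds+KX=b+sG(s,X)$ has exactly one bounded solution near $s=0$, and this solution is smooth at $s=0$.

Put $s=z^2$ and

$$r=z(1+sX_1),\quad r_z=1+sX_2,\quad U=sX_3,\quad W=zX_4,\quad \phi=\varepsilon+sX_5,\quad\phi_z=zX_6.$$

With $\mathcal D=2s\,d/ds$, equations (2.10), (2.11) and (2.13) become

$$\begin{aligned}
(\mathcal D+3)X_1-X_2&=0, & (\mathcal D+4)X_2-2X_3&\simeq\tfrac12(p_c-q_c),\\
(\mathcal D+2)X_3-X_4&=0, & (\mathcal D+3)X_4&\simeq2\varepsilon^2\omega^2+\tfrac12(q_c+3p_c),\\
(\mathcal D+2)X_5-X_6&=0, & (\mathcal D+3)X_6&\simeq-\varepsilon^2\omega^2.
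\end{aligned}$$

Here $q_c$ is the central density, and $\simeq$ means equality up to $s$ times a smooth function. The matrix is triangular with positive diagonal. We therefore get a unique local solution, which is smooth in $z^2$.

Let $\mathcal C$ be the left side of (2.12) minus the right side. Differentiating with (2.6), (2.10), (2.11) and (4.2) gives $\mathcal C_z=-4H\mathcal C$. So $r^4\mathcal C$ is constant, and it vanishes at the centre. Thus (2.12) holds as well.

*Continuation to all $z$.* The right side of (2.12) is positive, so $r_z$ never vanishes and $y>0$. By (2.11), $r^2W$ is positive and increasing. By (2.6), $E$ is non-increasing, so $\phi$ and $\phi_z$ are bounded and $w=E/N^2$ decreases. Also $E>0$, because $\phi\not\equiv0$ solves a linear equation.

The function $N^2(q+3p)$ is bounded, since $U\le h_c$ in the fluid. As $r$ increases, (2.11) gives $W\le Cz$. From (2.7) we get $y\le1$, that is $r_z\le N$. All unknowns are therefore bounded on bounded intervals, and the solution exists for all $z\ge0$. If $U$ reaches $h_c$, it is continued there with $q=p=0$.

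By (2.12), $y\le1$ means $0\le N^2/r^2-H^2=2HW-E-N^2p$. Together with (2.10) this gives

$$E\le2HW,\qquad \frac{|r_{zz}|}r\le2HW+\tfrac12N^2(q+3p). \tag{4.4}$$

*The potential $U$ is unbounded.* Suppose the contrary, so that $W$ is integrable. Since $r^2W$ increases, $r\to\infty$. Hence $H\le N/r\to0$, and $HW$ is integrable at infinity. We write (2.11) as

$$W_z+2HW=2A+\tfrac12N^2(q+3p)$$

and integrate up to a sequence of points on which $W\to0$. This shows that $N^2(q+3p)$ is integrable.

By (4.4) the Lemma applies, so $F=r^2E\to F_\infty>0$. Then (2.8) gives $2V^2\ge F/N^2\ge{\rm const}>0$ for large $r$. Since $dU/d\log r=V^2$, this is a contradiction.

Thus $N\to\infty$ and the fluid ends at finite $z$. Outside it $(rr_z)_z=N^2\ge1$, so $r\to\infty$.

*The amplitude of the wave.* Outside the fluid consider

$$\Lambda=H+W+\phi\phi_z.$$

Equations (2.10)–(2.12) give $(H+W)_z=-H^2+A-B$, and (2.13) gives $(\phi\phi_z)_z=B-A-2H\phi\phi_z$. Therefore

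$$\Lambda_z=-H^2-2H\phi\phi_z\le-\tfrac12H^2+2\phi^2\phi_z^2.$$

By (4.4) we have $\omega^2\phi^2\le2HW$, and by (2.6) we have $4H\phi_z^2=|E_z|$. With $C_0=\sup|\phi\phi_z|$ we have $\Lambda+C_0\ge H+W>0$. It follows that

$$\Lambda_z\le-\tfrac12H^2+\frac{|E_z|}{\omega^2}\,(\Lambda+C_0). \tag{4.5}$$

Now $|E_z|$ is integrable, because $E$ is positive and monotone. By Gronwall's inequality $\Lambda$ is bounded, and so is $H$. Then (4.5) shows that $H^2$ is integrable at infinity.

Equation (2.10) reads $H_z=N^2/r^2-2H^2$. As $H$ is bounded, the positive function $N^2/r^2$ is integrable. Hence $H_z$ and $r_{zz}/r=H_z+H^2$ are absolutely integrable, and $H\to0$. The Lemma gives $F\to F_\infty\in(0,\infty)$.

*Asymptotics and completeness.* Put $x=\log r$ and $J=N^2(1-y)$. Outside the fluid, (2.7) and (2.8) give

$$y_x=1-y-\frac F{N^2},\qquad 2yN^2V^2=J+F,\qquad J_x=F-(1-2V^2)J. \tag{4.6}$$

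Since $F/N^2\to0$, the first equation gives $y\to1$. The second then gives $V^2\to0$, and the third gives $J\to F_\infty$. Consequently $(N^2)_x=2N^2V^2\to2F_\infty$. With $r^2w=F/N^2$ this proves (4.3).

In the static orthonormal frame the curvature components are linear combinations of the total density, the total pressures and $(1-y)/r^2$. All of these are bounded.

Along a geodesic $N^2\,dt/d\tau$ is constant. Since $N\ge1$, both $dt/d\tau$ and the spatial speed are bounded. The spatial metric is complete because $y\le1$, so every geodesic is complete.

The optical metric $dz^2+(r/N)^2d\Omega^2$ is also complete, which makes the slices $t={\rm const}$ Cauchy surfaces. This proves (B).

## 5 Uniqueness of the regular halo

We now drop the ansatz (4.1). The metric is assumed to be $C^1$ and piecewise smooth. The field $v(t,r)$ is defined for all $t$, and it and all its time derivatives are $C^2$ on spacetime.

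**(C)** *Consider a solution on $0\le r<\infty$ with a regular centre, whose normal matter vanishes outside a bounded region. Suppose that $y\to1$ and $V^2\to0$ for $r\to\infty$. Then either the dark energy-momentum tensor vanishes, or it equals that of a standing wave (4.1) with $\omega>0$. In the second case the total dark mass is infinite.*

If the normal matter is a fluid as in section 4, a solution with a halo therefore has one of the metrics in (B). The statement concerns the energy-momentum tensor and not $v$ itself, because a wave along a fixed null direction of field space carries no energy.

We use uniqueness for (2.4) in the radial direction. Every real solution $f$ satisfies

$$\partial_z(f_t^2+f_z^2)-2\partial_t(f_tf_z)=-4Hf_z^2\le0. \tag{5.1}$$

Suppose $f=f_z=0$ at $z=z_0\ge0$ for $|t-t_0|<\tau$. Integrating (5.1) shows that $f=0$ in the triangle $z\ge z_0$, $|t-t_0|+z-z_0<\tau$.

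*All time derivatives satisfy (2.5).* Let $u=v_t$. Applying the wave operator to $u\cdot u=A(z)$ shows that $D=u_t\cdot u_t-u_z\cdot u_z$ depends on $z$ only. Put

$$Y_\pm=r^2(u_t\pm u_z)\cdot(u_t\pm u_z)-\int_0^z2rr_zD\,d\zeta.$$

The wave equation gives $(\partial_t\mp\partial_z)Y_\pm=0$. Both functions vanish at $z=0$, and every characteristic meets this line. So $Y_\pm=0$.

Thus $u$ also satisfies conditions of the form (2.5). By induction the same is true of every $\partial_t^jv$.

Let $\mathcal F$ be the family of all $\partial_t^ju$ and $\partial_t^ju_z$ with $j\ge0$. For $f,\tilde f\in\{u,u_z\}$ put $g_{jk}=\partial_t^jf\cdot\partial_t^k\tilde f$. Then

$$\partial_tg_{jk}=g_{j+1,k}+g_{j,k+1}.$$

By what we have shown, $g_{jj}$ is independent of $t$ and $g_{j+1,j}=g_{j,j+1}=0$. (For $f=u$, $\tilde f=u_z$ we use that $g_{jj}$ is half the $z$-derivative of $\partial_t^ju\cdot\partial_t^ju$.) Induction on $|j-k|$ shows that all $g_{jk}$ are independent of $t$. In other words, $\partial_t$ acts as a skew-symmetric operator in these products.

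*Reduction to finite dimension.* On real polynomials define

$$\langle P,\tilde P\rangle=P(\partial_t)u\cdot\tilde P(\partial_t)u\,\big|_{z=0}.$$

Multiplication by the variable is skew-symmetric, and the form has rank at most four. Its radical is therefore an ideal generated by a polynomial $P_0\ne0$.

The quotient $\mathcal V$ is isometric to a non-degenerate subspace of $\mathbb R^{1,3}$. Multiplication by the variable induces a skew-symmetric map $L$ on $\mathcal V$. Let $e\in\mathcal V$ be the class of the polynomial 1.

Put $n=P_0(\partial_t)u$. We claim that $n$, $n_z$ and all their time derivatives are orthogonal to $\mathcal F$ for every $z$. This is true at $z=0$, where $u_z=0$. By continuity it suffices to show that if it is true at $z_0$, then it is true slightly beyond.

At $z_0$ the vectors $n,n_z,n_t,n_{zt}$ lie in the span of $\mathcal F$ and are orthogonal to it. They are thus null and mutually orthogonal, and in $\mathbb R^{1,3}$ such vectors are parallel. If $n=n_z=0$ at $z_0$ for all $t$, then $n=0$ for $z\ge z_0$ by (5.1).

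Otherwise one of $n,n_z$ is non-zero on a time interval. Being parallel to its own time derivative, it has a fixed null direction $\ell$ there. On this interval $n,n_z\in\mathbb R\ell$ and $u\cdot\ell=u_z\cdot\ell=0$.

We apply (5.1) to $u\cdot\ell$ and to the components of $n$ transverse to $\ell$. The same relations then hold in a triangle, and so does the claim. Since the products are independent of $t$, the claim holds for all $t$ and all $z$ slightly larger than $z_0$.

*Solution of the reduced system.* For polynomials $R(\mu)$ define

$$a(z;R)=R(\partial_t^2)u\cdot u,\qquad b(z;R)=R(\partial_t^2)u_z\cdot u_z.$$

By the claim these functionals vanish on the ideal of those $R$ with $R(L^2)=0$, which has finite codimension. The wave equation and skew-symmetry give

$$a_{zz}(R)+2Ha_z(R)=2b(R)+2a(\mu R),\qquad b_z(R)+4Hb(R)=a_z(\mu R). \tag{5.2}$$

At $z=0$ we have $a(R)=\langle R(L^2)e,e\rangle$ and $a_z=b=0$. This finite linear system has only one solution with these data. Indeed, since $H\ge0$, the difference of two solutions satisfies $\Theta_z\le C\Theta$ with $\Theta=|a|^2+|a_z|^2+|b|^2$.

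Let $\Phi(z;\mu)$ be the regular solution of $(r^2\Phi_z)_z=\mu r^2\Phi$ with $\Phi(0;\mu)=1$. Iteration gives

$$\Phi=1+\sum_{j\ge1}\mu^j\Phi_j(z),\qquad 0\le\Phi_j\le\frac{z^{2j}}{(2j)!},\qquad \partial_z\Phi_1=\frac1{r^2}\int_0^zr^2d\zeta.$$

Substitution shows that $a(R)=\langle R(L^2)\Phi(z;L^2)^2e,e\rangle$ and $b(R)=\langle R(L^2)\Phi_z(z;L^2)^2e,e\rangle$ solve (5.2) with the required data. Hence

$$A=\langle\Phi(z;L^2)^2e,e\rangle. \tag{5.3}$$

Extended by zero, $L$ is an element of the Lorentz algebra. Such an element is either a rotation and a boost in two orthogonal planes, or a null rotation with $L^3=0$. Accordingly

$$A=\alpha\,\Phi(z;-\omega^2)^2+\beta\,\Phi(z;\kappa^2)^2\qquad\text{or}\qquad A=\beta+\beta_1\Phi_1(z), \tag{5.4}$$

with $\alpha,\omega,\kappa\ge0$ and real $\beta,\beta_1$.

*The condition at infinity.* From $V^2\to0$ we get $N\le Cr^{1/4}$ for large $r$, so $z\to\infty$ with $r$. Outside the matter, (2.10) gives

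$$(1/H)_z=2-1/y\to1.$$

Therefore $H\sim1/z$, $W=V^2H\to0$ and $r_{zz}/r=O(z^{-2})$.

By the Lemma, $\Phi(z;-\omega^2)\to0$ if $\omega>0$. On the other hand $\partial_z\Phi_1\ge r(z-1)^2/r(z)^2\to1$. So $\Phi_1\to\infty$, and $\Phi(z;\kappa^2)\to\infty$ if $\kappa>0$.

In every case of (5.4), $A$ thus has a limit in $[-\infty,\infty]$. If this limit were not zero, then $(r^2W)_z=2r^2A$ and $r(z-1)/r(z)\to1$ would keep $|W|$ away from zero. So the limit is zero. By (5.4) this leaves only $A=0$, or

$$A=\alpha\,\Phi(z;-\omega^2)^2,\qquad\alpha,\omega>0.$$

Finally, (2.6) reads $(r^4B)_z=-r^4A_z$, so $A$ determines $B$. Either both vanish, or both are those of (4.1) with $\phi=\omega^{-1}\sqrt\alpha\,\Phi(z;-\omega^2)$. In the second case the Lemma gives $r^2w\sim F_\infty/N^2\ge{\rm const}\cdot r^{-1/2}$, which is not integrable. This proves (C).

## 6 Comparison with observations

Galaxies have weak fields, but the halo is infinitely extended. An approximation should therefore be uniform in $r$. For the solutions (B) put $\delta=\varepsilon^2+h_c$ and $\xi=\omega z$, and let

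$$M(z)=\tfrac12\int_0^zr^2N^2(q+3p)\,d\zeta$$

be $G$ times the active mass of the normal matter.

**(D)** *There is a number $\delta_0>0$ such that for $\delta\le\delta_0$ and all $z>0$*

$$r=Nz\,(1+O(\delta)),\qquad N^2=\big(1+2\varepsilon^2\log(1+\xi)\big)(1+O(\delta)), \tag{6.1}$$

$$V^2=\frac1{N^2}\Big[\frac{M(z)}z+\varepsilon^2\Big(1-\frac{\sin2\xi}{2\xi}\Big)\Big](1+O(\delta)), \tag{6.2}$$

$$w=\frac{\varepsilon^2\omega^2}{N^4}\big(j_0(\xi)^2+j_1(\xi)^2\big)(1+O(\delta)). \tag{6.3}$$

*Here $j_0,j_1$ are spherical Bessel functions. Neither $\delta_0$ nor the constants in $O(\delta)$ depend on $z$, $\omega$ or the equation of state.*

For the proof let $d(z)=\min(z,1/\omega)$. Let $(0,z_1)$ be the largest interval on which $V^2\le1/4$ and $|\chi|\le2\varepsilon d$, and let $\eta$ be the supremum of $V^2$ on it. The letters $C,C'$ denote positive absolute constants.

By (2.8) we have $(1+2\eta)^{-1}\le y\le1$. For $\tilde r\le r$ we have $(\tilde r/r)^\eta\le N(\tilde r)/N(r)\le1$. Inserting this into $z=\int dr/(N\sqrt y)$ gives

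$$1\le\frac{Nz}r\le\frac{\sqrt{1+2\eta}}{1-\eta},\qquad zH=1+O(\eta). \tag{6.4}$$

Integration of (2.11) yields $r^2W=M+M_d$, where $M_d=2\omega^2\int_0^z\chi^2d\zeta\le8\varepsilon^2\omega^2zd^2$. Therefore

$$V^2=\frac{M+M_d}{N^2z}\,(1+O(\eta)). \tag{6.5}$$

Inside the fluid $1\le N\le e^{\delta_0}$, so $r$ and $z$ are comparable. Since $q+3p$ decreases, $M(\zeta)\ge C'(\zeta/z)^3M(z)$ for $\zeta\le z$. We also have $h_c\ge U\ge\int_0^zM\,r^{-2}d\zeta$. These two inequalities give

$$\int_0^z\frac{dM}\zeta=\frac{M(z)}z+\int_0^z\frac M{\zeta^2}\,d\zeta\le Ch_c. \tag{6.6}$$

The left side is constant outside the fluid, so (6.6) holds for all $z<z_1$. Now (6.5) shows $\eta\le C\delta$.

Next, $HW\le C(M+M_d)/z^3$. Using (4.4), (6.6) and $\omega^2\int_0^\infty d^3z^{-2}dz=3/2$, we obtain

$$\int_0^{z_1}\frac{|r_{zz}|}r\,d(z)\,dz\le C\delta.$$

The integral form of (2.14) is

$$\chi(z)=\varepsilon\frac{\sin\omega z}\omega+\int_0^z\frac{\sin\omega(z-\zeta)}\omega\,\Big(\frac{r_{zz}}r\chi\Big)(\zeta)\,d\zeta.$$

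It follows that

$$\chi=\varepsilon\Big(\frac{\sin\xi}\omega+O(\delta d)\Big),\qquad\chi_z=\varepsilon\big(\cos\xi+O(\delta)\big). \tag{6.7}$$

For small $\delta_0$ both inequalities defining $z_1$ are strictly improved. Hence $z_1=\infty$.

The function $f(\xi)=1-\sin2\xi/(2\xi)$ is comparable to $\min(1,\xi^2)=\omega^2d^2$. So (6.7) gives $M_d=\varepsilon^2zf(\xi)(1+O(\delta))$, which proves (6.2).

We then integrate $(N^2)_z=2(M+M_d)z^{-2}(1+O(\delta))$, using (6.6) and $\int_0^\xi f(x)\,dx/x=\log(1+\xi)+O(1)$. Together with (6.4) this proves (6.1).

For the density we need

$$r\phi_z=-\varepsilon\big[\xi j_1(\xi)+O(\delta\min(1,\xi^2))\big].$$

For $\xi\ge1$ this follows from $r\phi_z=\chi_z-H\chi$. For $\xi\le1$ it follows from $r\phi_z=-\omega^2r^{-1}\int_0^zr\chi\,d\zeta$, because there $r=z(1+O(\delta))$. Since $\xi^2(j_0^2+j_1^2)$ is comparable to $\min(1,\xi^2)$, inserting this and (6.7) into $w=(\omega^2\chi^2+r^2\phi_z^2)/(r^2N^2)$ gives (6.3). This proves (D).

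With $N=1$ and $z=r$, the dark terms in (6.2) and (6.3) are Schunck's Newtonian formulas [5]. His power law for $g_{00}$ agrees with (6.1) as long as $\varepsilon^2\log\xi\ll1$, and by (4.3) it fails at infinity.

The halo has a core of radius about $1/\omega$ and a rotation curve which levels off at $V=\varepsilon$. For a velocity of 120 km/s we have $\varepsilon=4\times10^{-4}$. The logarithmic term in (6.1) then stays below $10^{-5}$ up to $\xi=10^{13}$, so the plateau is flat on every astronomical scale. In contrast to the solutions of section 3, there is no singular radius.

We have made no new fit to data, and the normal matter here is spherical, so the results do not cover a disk. By (C) the infinite mass is unavoidable for a regular static halo of spherically symmetric scalars. A finite galaxy must therefore leave this class at some radius. We have not treated stability, which was studied numerically for a complex field in [6]. In the present theory that question also involves the field $v^0$, whose kinetic term has the opposite sign.

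## References

[1] G. Scharf, From massive gravity to dark matter density II, arXiv:0901.1797

[2] G. Scharf, Dark matter in galaxies according to the tensor-four-scalars theory, Phys. Rev. D **84** (2011) 084045, arXiv:1105.1644

[3] G. Scharf, F. Larere, Dark matter in galaxies according to the tensor-four-scalars theory II, arXiv:1111.1166; G. Scharf, part III, arXiv:1205.4309

[4] I.Z. Fisher, Zh. Eksp. Teor. Fiz. **18** (1948) 636; A.I. Janis, E.T. Newman, J. Winicour, Phys. Rev. Lett. **20** (1968) 878

[5] F.E. Schunck, A scalar field matter model for dark halos of galaxies and gravitational redshift, astro-ph/9802258

[6] J. Balakrishna, F.E. Schunck, Gravitational evolution and stability of boson halos, gr-qc/9802054

[7] S.S. Yazadjiev, D.D. Doneva, Black hole no-hair theorem for self-gravitating time-dependent spherically symmetric multiple scalar fields, arXiv:2401.13288

[8] I. Smolić, Symmetry inheritance of scalar fields, arXiv:1501.04967

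[9] J. Bičák, M. Scholtz, P. Tod, On asymptotically flat solutions of Einstein's equations periodic in time II, arXiv:1008.0248

[10] A.D. Rendall, B.G. Schmidt, Existence and properties of spherically symmetric static fluid bodies with a given equation of state, Class. Quantum Grav. **8** (1991) 985
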